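# Parker's problem for line-tied magnetic fields: smooth relaxation near stable equilibria, and unbounded currents without null points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parker's hypothesis says that a magnetic field tied to two plates, when slightly perturbed from equilibrium, in general relaxes to a state with current sheets. We show that this is false for small smooth perturbations. In viscous non-resistive MHD, all smooth data near a stable line-tied equilibrium give global solutions. These converge, together with their current, to a smooth equilibrium with the same topology as the data. No symmetry is assumed, and the equilibrium need not be close to a uniform field. We also show that Parker's phenomenon does occur at finite amplitude. Between a flat and a corrugated plate there are smooth fields, without null points or closed field lines, whose current cannot stay bounded for all time.

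## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $\Omega=\{x\in\mathbb T^2\times\mathbb R:0<x_3<h(x_1,x_2)\}$, with $h$ smooth and positive. For $\nu>0$ consider
$$
\begin{gathered}
u_t+u\cdot\nabla u-\nu\Delta u+\nabla P=B\cdot\nabla B,\qquad B_t+u\cdot\nabla B=B\cdot\nabla u,\\
\operatorname{div}u=\operatorname{div}B=0,\qquad u|_{\partial\Omega}=0 .
\end{gathered}\tag{1}
$$
A solution is *strong* if $u\in L^\infty_tH^1_0\cap L^2_tH^2\cap L^1_tC^1$ and $B\in L^\infty_tH^1$ on bounded time intervals.

For a diffeomorphism $\chi$, define $\chi_*B$ by $(\chi_*B)\circ\chi=\nabla\chi\,B/\det\nabla\chi$. The flow $\varphi_t$ of $u$ preserves volume, fixes $\partial\Omega$ pointwise, and satisfies $B(t)=(\varphi_t)_*B_0$. An *equilibrium* is a divergence-free field with $B\cdot\nabla B=\nabla P$.

A *braid* is a smooth divergence-free field on $\overline\Omega$, transversal to both plates, all of whose field lines run from the bottom plate to the top one in finite time. This is an open condition. The evolution conserves the normal flux on the plates, the footpoint map from bottom to top, and the transit time $\tau$ of each line.

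Parker [P] asserted that these constraints are in general incompatible with a smooth equilibrium, even for small perturbations of a uniform field. This is the basis of his theory of coronal heating. It is also the line-tied case of Moffatt's relaxation problem [M]. The review [PH] describes the hypothesis as still under debate, and Low [L] has recently defended it.

### Previous results

- Tan and Wang [TW] proved relaxation for (1) in a flat infinite layer near the uniform vertical field. They assume that $B_0$ is a volume-preserving, boundary-fixing deformation of that field. All the invariants above are then trivial, so Parker's question does not arise. They point to curved boundaries as an open problem.
- Without line-tying, stability is known near constant fields [LXZ, AZ] and near planar sheared fields [S]. See [BFV] for Moffatt's model equations.
- On $\mathbb T^3$, Ciampa and Lucà [CL] showed that every small equilibrium attracts a specially constructed infinite-dimensional family of solutions. They leave stability open.
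- Bineau [B] and Alber [Al] constructed three-dimensional equilibria with prescribed boundary current, rather than prescribed topology. For prescribed topology there are formal expansions [vB, ZL] and numerical studies [ZHQB].
- Enciso and Peralta-Salas [EP] proved obstructions to smooth relaxation in toroidal domains. Their mechanism uses closed field lines, which braids do not have.

### Results

An equilibrium braid is *stable* if it satisfies the energy principle of [BFKR] strictly: for some $c>0$,
$$
\delta W(\zeta):=\int_\Omega |B\cdot\nabla\zeta|^2+\zeta\cdot(\nabla^2P)\zeta\ \ge\ c\|\zeta\|_{L^2}^2\qquad\text{for all divergence-free }\zeta\in H^1_0 .
$$
Every curl-free braid is stable. So is every equilibrium braid with $\nabla^2P\ge-\lambda I$ and $\lambda\max\tau^2<\pi^2$. Both facts are checked in §2.

**Theorem 1.** *Let $B_*$ be a stable equilibrium braid, $N\ge1$ an integer, and $\varepsilon>0$. Then $(0,B_*)$ has a $C^\infty$ neighbourhood in which every divergence-free pair $(u_0,B_0)$ with $u_0|_{\partial\Omega}=0$ has the following properties.*

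*(i) There is a smooth volume-preserving diffeomorphism $\chi$, equal to the identity on $\partial\Omega$, such that $B_\infty=\chi_*B_0$ is a smooth stable equilibrium and $\|B_\infty-B_*\|_{C^N}\le\varepsilon$.*

*(ii) Problem (1) has a unique global strong solution, and*
$$
\|u(t)\|_{H^1}+\|B(t)-B_\infty\|_{W^{1,\infty}}+\|\varphi_t-\chi\|_{W^{2,\infty}}\le\varepsilon(1+t)^{-N}.
$$

Parker's setting is $h$ constant and $B_*=e_3$. There the theorem covers every footpoint map that is $C^\infty$-close to the identity. Parker's problem is also often posed for force-free fields, without the volume constraint. The existence statement holds in that version too.

**Theorem 2.** *Let $h$ be constant. For every divergence-free $B_0$ in a $C^\infty$ neighbourhood of $e_3$, there is a smooth diffeomorphism $\chi$, equal to the identity on $\partial\Omega$, such that $B=\chi_*B_0$ satisfies $\operatorname{curl}B\times B=0$.*

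For the opposite behaviour, consider planar fields in the variables $(x,z)=(x_1,x_3)$, and take
$$h(x)=\sqrt{w^2+\sin^2x},\qquad 0<w<1 .$$
Write $B=(-\psi_z,\psi_x)$, where $\psi$ is defined on $S=\{x\in\mathbb R,\ 0<z<h(x)\}$ and $\psi-x$ is $2\pi$-periodic. Norms are taken over one period. Consider the conditions
$$
\psi=x\ \text{ on }\partial S,\qquad \nabla\psi\ne0\ \text{ on }\overline S,\qquad \big|\{\tfrac\pi4\le\psi\le\tfrac{3\pi}4\}\big|>\int_0^\pi h\,dx. \tag{2}
$$
A smooth field satisfying (2) is a braid.

**Theorem 3.** *There is an absolute constant $c_0>0$ such that:*

*(a) No equilibrium with bounded current satisfies (2) and $1+\|B\|_{L^2}^2\le c_0w^{-1/3}$.*

*(b) If smooth planar data satisfy (2) and $1+\|u_0\|_{L^2}^2+\|B_0\|_{L^2}^2\le c_0w^{-1/3}$, then (1) has no global planar strong solution with $\sup_t\|\operatorname{curl}B(t)\|_{L^\infty}<\infty$.*

*(c) Such data exist, with $u_0=0$, for all small $w$.*

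To my knowledge, Theorem 1 is the first proof of magnetic relaxation for an open set of three-dimensional data near equilibria without symmetry. Likewise, Theorem 3 appears to be the first proof that a braid can fail to relax smoothly.

The results have the following limits. The neighbourhood in Theorem 1 depends on $\Omega$ and $\nu$. Theorem 3 uses incompressibility and a curved plate, and it does not decide between finite-time breakdown and infinite-time growth. Arbitrary large braids between two flat plates remain open.

### Method

The proof of Theorem 1 resembles in outline the argument that Castro, Córdoba and Lear [CCL], following Elgindi [E], used for the confined porous media equation. One splits off the part of the solution that does not decay, and linearizes a second time around it. One works in a class, preserved by transport, in which all boundary terms vanish. The damping acts in only one direction, but at the price of derivatives it gives integrable decay, which closes the top-order estimate.

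In [CCL] the non-decaying part is a horizontal average. Here it solves a degenerate nonlinear boundary value problem. What allows us to solve that problem, and to linearize around its solution, is that in a suitable frame *the linearized force differentiates only along field lines, while the constraint has constant coefficients*.

The substitution for the pressure is Alinhac's good unknown [A]. Nash–Moser theory was used to find planar steady flows on a given orbit in [CS]. Lagrangian two-tier energy estimates and a damped ODE for normal derivatives appear in [TW]. The proof of Theorem 3 is independent. It uses the equation for the angle of a steady flow exploited in [HN]. A related loss of equilibrium was proposed for the magnetotail in [BS].

## 2. Preliminaries

Let $\Sigma=\mathbb T^2\times(0,\ell)$ with $|\Sigma|=|\Omega|$, and write its points as $a=(a',a_3)$. Primes denote horizontal components and derivatives. Write $\|\cdot\|$ for the $L^2$ norm, $(\nabla X)_{ij}=\partial_jX_i$, and
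$$\|f\|_{j,k}^2=\sum_{\alpha_1+\alpha_2\le k}\|\partial_1^{\alpha_1}\partial_2^{\alpha_2}f\|_{H^j(\Sigma)}^2 .$$

We use three elementary facts repeatedly.

- If $\xi|_{\partial\Sigma}=0$, then $\|\xi\|\lesssim\|\partial_3\xi\|$.
- By Piola's identity, the derivative of $\det\nabla X$ in the direction $\eta$ is $\operatorname{div}((\operatorname{adj}\nabla X)\eta)$. Hence $\int\det\nabla(X+\eta)=\int\det\nabla X$ when $\eta|_{\partial\Sigma}=0$.
- If $v|_{\partial\Omega}=0$ and $\|\nabla v\|_\infty<1$, then $\mathrm{id}+v$ is a bi-Lipschitz bijection of $\Omega$. To see this, extend $v$ by zero.

We also use standard Stokes theory [BF]: elliptic regularity, $L^2$ maximal regularity, and Nečas' inequality $\|q\|\lesssim\|\nabla q\|_{H^{-1}}$ for $q$ of mean zero.

**A right inverse of the divergence.** For $f$ of mean zero, let $Rf=v$ solve $-\Delta v+\nabla\pi=0$, $\operatorname{div}v=f$, $v|_{\partial\Sigma}=0$. Then $R$ commutes with horizontal derivatives, and
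$$
\|Rf\|_{H^{n+1}}\lesssim\|f\|_{H^n}\quad(n\ge0),\qquad \|R\operatorname{div}W\|\lesssim\|W\|\quad(W\in H^1_0). \tag{3}
$$
For the second bound, given $\phi\in L^2$, solve $-\Delta\zeta+\nabla r=\phi$ with $\zeta\in H^1_0$ divergence-free. Then $(R\operatorname{div}W,\phi)=(W,\nabla r)$ and $\|\nabla r\|\lesssim\|\phi\|$.

**Flux coordinates.** *Every braid $B$ can be written as $B\circ X=b\,\partial_3X$, where $b=b(a')>0$ and $X:\overline\Sigma\to\overline\Omega$ is a diffeomorphism with $\det\nabla X=1$. The pair $(b,X)$ depends continuously on $B$ in $C^\infty$.*

Indeed, let $\Phi(x',a_3)$ be the point reached from $(x',0)$ by following $B$ for time $a_3\tau(x')/\ell$. Its Jacobian is $j(x')=\tau(x')B_3(x',0)/\ell$, which has mean one. Moser's construction gives a diffeomorphism $m$ of $\mathbb T^2$, depending continuously on $j$, with $(j\circ m)\det\nabla m=1$. Take $X(a)=\Phi(m(a'),a_3)$ and $b=\ell/(\tau\circ m)$.

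Let $(b_*,Y_*)$ and $(b,X_0)$ be the flux coordinates of $B_*$ and $B_0$. With $X=\varphi_t\circ X_0$ we have $B\circ X=b\,\partial_3X$, and (1) becomes
$$
(\nabla X)^T\big(X_{tt}-\nu\Delta_XX_t-b^2\partial_3^2X\big)+\nabla(P\circ X)=0,\qquad\det\nabla X=1,\qquad X|_{\partial\Sigma}=X_0 . \tag{4}
$$
Here $\Delta_X=\partial_j\big((AA^T)_{jk}\partial_k\,\cdot\big)$ and $A=\operatorname{adj}\nabla X$.

**The second variation.** Given $b$ and $Y$, put $F=\nabla Y$, $g=b^2\partial_3^2Y$, and
$$
\mathcal L\xi=\big(-b^2F^T\partial_3^2+(\nabla g)^T\big)\frac{F\xi}{\det F}=-\partial_3(M_2\partial_3\xi)+M_1\partial_3\xi+M_0\xi . \tag{5}
$$
The matrix $M_2=b^2F^TF/\det F$ is positive definite. No horizontal derivative of $\xi$ occurs.

Suppose that $(b,Y)$ are flux coordinates of an equilibrium. Then $g=(\nabla P)\circ Y$, so $\mathcal L$ is symmetric. If $\zeta\circ Y=F\xi$, then $(\operatorname{div}\zeta)\circ Y=\operatorname{div}\xi$ and $\delta W(\zeta)=\langle\mathcal L\xi,\xi\rangle$. We always have $\langle\mathcal L\xi,\xi\rangle\ge c\|\partial_3\xi\|^2-C\|\xi\|^2$. Therefore stability is equivalent to
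$$
\langle\mathcal L\xi,\xi\rangle\ge c\|\partial_3\xi\|^2\qquad\text{for all divergence-free }\xi\in H^1_0(\Sigma). \tag{6}
$$
By Poincaré's inequality, (6) persists under uniformly small changes of $M=(M_0,M_1,M_2)$.

We can now check the two examples. If $\operatorname{curl}B=0$, integration by parts gives $\delta W(\zeta)=\|B\cdot\nabla\zeta-\zeta\cdot\nabla B\|^2$. In flux coordinates this Lie bracket is $b\,\partial_3\xi-(\xi'\cdot\nabla'b)e_3$, which controls first $\xi'$ and then $\xi_3$. The second example follows from Wirtinger's inequality on each field line.

## 3. The limiting equilibrium

**Lemma 4.** *Let $M$ be smooth and uniformly close to the coefficients at $(b_*,Y_*)$, and put $\mu_n=1+\|M\|_{C^n}$. For smooth $f$, the problem*
$$\mathcal L\xi+\nabla q=f,\qquad\operatorname{div}\xi=0,\qquad\xi|_{\partial\Sigma}=0,\qquad\textstyle\int q=0$$
*has a unique smooth solution. The pair $U=(\partial_3\xi,q)$ satisfies $\|U\|_{H^n}\le C_n(\|f\|_{H^n}+\mu_n\|f\|)$ for all $n\ge0$.*

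*Proof.* Let $V$ be the space of divergence-free $\xi\in L^2$ with $\partial_3\xi\in L^2$ and $\xi|_{\partial\Sigma}=0$. Horizontal mollification shows that $V\cap H^1_0$ is dense in $V$. By (6), the Lax–Milgram lemma and Nečas' inequality, there is a unique weak solution, and
$$\|U\|\lesssim\|f\|_*:=\sup\{\langle f,\zeta\rangle:\zeta\in H^1_0,\ \|\partial_3\zeta\|\le1\}. \tag{7}$$

Horizontal difference quotients preserve $V$ and commute with $\nabla$. Their commutators with $\mathcal L$ again have the form on the right of (5). So (7) shows inductively that all horizontal derivatives of $U$ lie in $L^2$.

The equation and the identity $\partial_3\operatorname{div}\xi=0$ give
$$
\begin{pmatrix}-M_2&e_3\\ e_3^T&0\end{pmatrix}\partial_3U=\begin{pmatrix}f-(\nabla'q,0)+(\partial_3M_2-M_1)\partial_3\xi-M_0\xi\\ -\operatorname{div}'\partial_3\xi'\end{pmatrix}. \tag{8}
$$
The matrix on the left is uniformly invertible, so $U$ is smooth.

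Put $R_n=\|f\|_{H^n}+\sum_{j<n}\mu_{n-j}\|U\|_{H^j}$. By (7) and Leibniz's rule, the horizontal derivatives of $U$ of order $n$ are $O(R_n)$ in $L^2$. Applying $n-1$ derivatives to (8) trades one $\partial_3$ for a horizontal derivative, with error $O(R_n)$. Hence $\|U\|_{H^n}\lesssim R_n$. The claim follows by induction from the interpolation inequalities
$$\mu_i\mu_j\lesssim\mu_{i+j},\qquad\mu_i\|f\|_{H^j}\lesssim\|f\|_{H^{i+j}}+\mu_{i+j}\|f\|.\qquad\square$$

We use the Nash–Moser theorem in the following form [H, Theorems II.3.1.1 and III.1.1.1]. *Let $\Psi$ be a smooth tame map from an open subset of a tame Fréchet space to a tame Fréchet space. Suppose that its derivative is invertible at every point, and that the family of inverses is continuous and satisfies tame estimates. Then $\Psi$ is locally invertible, with smooth tame local inverses.* Spaces of smooth functions on compact manifolds with boundary are tame, and nonlinear differential operators are smooth tame maps.

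**Proof of Theorem 1(i).** Write $Y=Y_*+y$. For $\Pi\in C^\infty(\overline\Sigma)$ and $\lambda\in\mathbb R$, define
$$\Psi(b,y,\Pi,\lambda)=\Big(b,\ \ \nabla\Pi-F^Tg,\ \ \det F+\lambda,\ \ y|_{\partial\Sigma},\ \ \textstyle\int\Pi\Big)$$
near $(b_*,0,\Pi_*,0)$, where $\Pi_*=P_*\circ Y_*$.

The first component determines the variation of $b$, so it suffices to invert the derivative in $(y,\Pi,\lambda)$. Set $\xi=(\operatorname{adj}F)\,\delta y$ and $q=\delta\Pi-g\cdot\delta y$. That derivative is
$$\Big(\mathcal L\xi+\nabla q,\ \ \operatorname{div}\xi+\delta\lambda,\ \ \delta y|_{\partial\Sigma},\ \ \textstyle\int\delta\Pi\Big).$$
To invert it, first subtract from $\xi$ the extension of its boundary values that is affine in $a_3$. The divergence theorem determines $\delta\lambda$. Remove the remaining divergence with $R$, apply Lemma 4, and fix the constant in $q$ from the last component. Each step is tame. Continuity follows by applying Lemma 4 to the difference of two solutions.

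Thus for $B_0$ near $B_*$ we can solve
$$\Psi(b,y,\Pi,\lambda)=\Big(b,\ 0,\ 1,\ (X_0-Y_*)|_{\partial\Sigma},\ \textstyle\int\Pi_*\Big),$$
and $Y\to Y_*$ in $C^\infty$ as $B_0\to B_*$. Since $Y-X_0$ vanishes on $\partial\Sigma$, we have $\int\det F=|\Sigma|$, so $\lambda=0$. Therefore
$$F^Tg=\nabla\Pi,\qquad\det F=1,\qquad Y|_{\partial\Sigma}=X_0. \tag{9}$$
The map $\chi=Y\circ X_0^{-1}$ is close to the identity and fixes $\partial\Omega$, so it is a diffeomorphism of $\overline\Omega$. By (9), $\chi_*B_0$ is an equilibrium with pressure $\Pi\circ Y^{-1}$. It is stable because (6) persists. $\square$

**Proof of Theorem 2.** The field lines of $B_0$ are graphs $(y_0(a),a_3)$ with $y_0(a',0)=a'$. Let $\beta(a')=B_0(a',0)\cdot e_3$. For $y$ near $y_0$, put
$$Y=(y,a_3),\qquad J=\det\nabla'y,\qquad B\circ Y=\beta\,\partial_3Y/J .$$
The choice $y=y_0$ gives $B_0$. So $B$ is a push-forward of the required kind whenever $y=y_0$ on $\partial\Sigma$.

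The Lorentz force is orthogonal to $B$, and $B_3>0$. It therefore vanishes if its horizontal part does, that is, if
$$
\mathcal E:=\nabla'\Pi-(\nabla'y)^Tg=0,\qquad\text{where now}\quad\Pi=\frac{\beta^2(1+|\partial_3y|^2)}{2J^2},\quad g=\frac\beta J\,\partial_3\Big(\frac{\beta\,\partial_3y}J\Big).
$$
Put $\xi=(\operatorname{adj}\nabla'y)\,\delta y$, so that $\delta J=\operatorname{div}'\xi$. Then
$$\delta\mathcal E=\nabla'(\delta\Pi-g\cdot\delta y)+(\nabla'g)^T\delta y-(\nabla'y)^T\delta g=-\partial_3l_1-\nabla'l_2+l_0,$$
where the $l_i$ are pointwise linear in $\xi$ and $U=(\partial_3\xi,\operatorname{div}'\xi)$.

At the uniform field, $(l_1,l_2)=U$ and $l_0=0$. Nearby, the Dirichlet problem is therefore coercive for the norm $\|U\|$. This gives (7), with $\|\cdot\|_*$ the corresponding dual norm, and horizontal commutators keep the same form. The equation and the identity $\partial_3\operatorname{div}'\xi=\operatorname{div}'\partial_3\xi$ express $\partial_3U$ through $U$, $\xi$ and their first horizontal derivatives. This replaces (8).

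The proof of Lemma 4 now gives the same tame estimate. Apply the Nash–Moser theorem to $(\beta,y)\mapsto(\beta,\mathcal E,y|_{\partial\Sigma})$, with target $(\beta,0,y_0|_{\partial\Sigma})$. $\square$

## 4. Linear decay around the limiting equilibrium

In §§4–5, $(b,Y)$ is the solution of (9). Constants depend on the constant in (6) and on finitely many derivatives of $b$, $1/b$ and $Y$. They are therefore uniform for $B_0$ near $B_*$.

Put $G=F^TF$ and $\mathcal A\xi=-\nu F^T\Delta_Y(F\xi)$. The operator $\mathcal A$ is symmetric and coercive on $H^1_0$. Consider
$$
\mathcal P\xi+\nabla q:=G\xi_{tt}+\mathcal A\xi_t+\mathcal L\xi+\nabla q=f,\qquad\operatorname{div}\xi=0,\qquad\xi|_{\partial\Sigma}=0. \tag{10}
$$
For any time-dependent field vanishing on $\partial\Sigma$, define
$$
E_k=\|\xi\|_{2,k}^2+\|\xi_t\|_{1,k}^2,\qquad D_k=\|\xi_{tt}\|_{0,k}^2+\|\xi_t\|_{2,k}^2+\|\partial_3\xi\|_{1,k}^2 .
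$$
Poincaré's inequality along field lines gives
$$E_{k-1}\lesssim D_k. \tag{11}$$

**Lemma 5.** *Let $\xi(0),\xi_t(0)\in H^1_0$ be divergence-free with $E_k(0)<\infty$, and let $\|f\|_{0,k}\in L^2_{\rm loc}[0,\infty)$. Then (10) has a unique global solution with $E_k\in L^\infty_{\rm loc}$ and $D_k\in L^1_{\rm loc}$. There is a functional $\tilde E_k\simeq E_k$ such that*
$$
\frac d{dt}\tilde E_k+c\big(D_k+\|\nabla q\|_{0,k}^2\big)\le C\big(\|f\|_{0,k}^2+\|f\|_{0,k}E_k^{1/2}\big). \tag{12}
$$

*Proof.* The field $v=(F\xi_t)\circ Y^{-1}$ solves the time-dependent Stokes system in $\Omega$, with force $(F^{-T}(f-\mathcal L\xi))\circ Y^{-1}$. On $[0,T]$,
$$\|\mathcal L\xi\|_{L^2L^2}\lesssim T^{1/2}\|\xi(0)\|_{H^2}+T\|v\|_{L^2H^2}.$$
Maximal regularity and contraction on intervals of fixed length give existence and uniqueness for $k=0$. Horizontal difference quotients in $\Sigma$ then give the regularity for all $k$.

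For the estimate, set
$$
V_n=\|\xi_t\|_{1,n}^2,\qquad S_n=\|\partial_3\xi\|_{0,n}^2,\qquad T_n=\|\xi_{tt}\|_{0,n}^2,
$$
$$
U_n=\|\xi_t\|_{2,n}^2+\|\partial_3^2\xi\|_{0,n}^2+\|\nabla q\|_{0,n}^2,\qquad \mathcal F=\|f\|_{0,k}^2+\|f\|_{0,k}(E_k+D_k)^{1/2}.
$$
Quantities with index $-1$ are zero. Below, $\alpha$ is a horizontal multi-index and $\zeta=\partial^\alpha\xi$. This field is divergence-free and vanishes on $\partial\Sigma$. So the first two steps produce no pressure terms and no boundary terms.

*Step A, for $0\le n\le k+1$.* Apply $\partial^\alpha$ to (10), pair with $\lambda\zeta_t+\zeta$, and sum over $|\alpha|\le n$. At top order the pairing is between $H^{-1}$ and $H^1_0$. For large $\lambda$, the resulting energy satisfies
$$
e^A_n=\sum_\alpha\Big[\tfrac\lambda2(G\zeta_t,\zeta_t)+\tfrac\lambda2\langle\mathcal L\zeta,\zeta\rangle+(G\zeta_t,\zeta)+\tfrac12\langle\mathcal A\zeta,\zeta\rangle\Big]\simeq\|\xi_t\|_{0,n}^2+\|\xi\|_{1,n}^2 .
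$$
By (6), the dissipation is at least $(c\lambda-C)V_n+cS_n$.

Every commutator term except $\langle[\partial^\alpha,\mathcal A]\xi_t,\zeta\rangle$ is bounded by
$$C_\lambda(V_{n-1}+S_{n-1}+T_{n-1})^{1/2}(V_n+S_n)^{1/2}.$$
In the remaining term, integrate one horizontal derivative off $\zeta$. This bounds it by $CV_n^{1/2}\|\xi\|_{1,n-1}\le CV_n^{1/2}S_n^{1/2}$, with $C$ independent of $\lambda$. It is therefore absorbed when $\lambda$ is large. The force contributes $O(\mathcal F)$, after one horizontal integration by parts if $|\alpha|=k+1$. Hence
$$\dot e^A_n+c(V_n+S_n)\le C(V_{n-1}+S_{n-1}+T_{n-1}+\mathcal F). \tag{A$_n$}$$

*Step B, for $0\le n\le k$.* Pair with $\zeta_{tt}$ instead, and use
$$(\mathcal L\zeta,\zeta_{tt})=\tfrac d{dt}\langle\mathcal L\zeta,\zeta_t\rangle-\langle\mathcal L\zeta_t,\zeta_t\rangle .$$
Estimate the commutators in $L^2$. With $e^B_n=\sum_\alpha\big[\frac12\langle\mathcal A\zeta_t,\zeta_t\rangle+\langle\mathcal L\zeta,\zeta_t\rangle\big]$, we obtain
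$$\dot e^B_n+cT_n\le C(V_n+S_{n-1}+T_{n-1}+U_{n-1}+\mathcal F). \tag{B$_n$}$$
Note that $e^B_n\ge c\|\xi_t\|_{1,n}^2-Ce^A_n$.

*Step C, for $0\le n\le k$.* Put $\Theta=V_{n+1}+S_{n+1}+T_n+\|f\|_{0,n}^2$. Apply Nečas' inequality to $\partial^\alpha q$ for $1\le|\alpha|\le n+1$, and use (10). This gives $\|\nabla'q\|_{0,n}^2\lesssim\Theta$.

Let $\gamma=(G^{-1})_{33}>0$, $y=\partial_3^2\xi$, and $\omega=\nu\gamma y_t+b^2y$. Equation (10) then reads
$$G\omega-e_3\partial_3q=r,\qquad\|r\|_{0,n}^2\lesssim\Theta .$$
Since $y_3=-\partial_3\operatorname{div}'\xi'$, we also have $\|\omega_3\|_{0,n}^2\lesssim\Theta$. The identity $\omega_3=(G^{-1}r)_3+\gamma\partial_3q$ now bounds $\partial_3q$, and hence all of $\omega$, in the same way.

Finally, $y_t+\frac{b^2}{\nu\gamma}y=\frac{\omega}{\nu\gamma}$ is a damped ODE. Differentiate it horizontally, pair with $\partial^\alpha y$, and recover $y_t$ from the ODE itself. This gives
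$$\tfrac d{dt}\|y\|_{0,n}^2+cU_n\le C(V_{n+1}+S_{n+1}+T_n+U_{n-1}+\mathcal F). \tag{C$_n$}$$

*Summation.* List $(\mathrm A_0)$ first, followed by $(\mathrm B_n),(\mathrm A_{n+1}),(\mathrm C_n)$ for $n=0,\dots,k$. Apart from $\mathcal F$, each right side contains only quantities dissipated earlier in the list. Add the inequalities with sufficiently rapidly decreasing positive weights. The total energy is comparable to $E_k$, and the total dissipation controls $D_k+\|\nabla q\|_{0,k}^2$. Young's inequality removes $D_k^{1/2}$ from $\mathcal F$, and (12) follows. $\square$

Fix $K=2N+4$, and define
$$
|||\xi|||^2=\sum_{k=2}^K\Big(\sup_{t\ge0}(1+t)^{K-k}E_k+\int_0^\infty(1+t)^{K-k}D_k\,dt\Big),
$$
$$
[f]=\sum_{k=2}^K\Big\|(1+t)^{(K-k)/2}\|f\|_{0,k}\Big\|_{L^1_t\cap L^2_t}.
$$
Multiply (12) by $(1+t)^{K-k}$ and integrate over a finite time interval. For $k<K$, the derivative of the weight produces a term bounded by $C(1+t)^{K-k-1}D_{k+1}$, by (11). Downward induction from $k=K$ and Young's inequality give a bound independent of the interval:
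$$
|||\xi|||^2+\sum_{k=2}^K\int_0^\infty(1+t)^{K-k}\|\nabla q\|_{0,k}^2\,dt\lesssim E_K(0)+[f]^2. \tag{13}
$$

## 5. Proof of Theorem 1(ii)

**Reformulation.** Write $X=Y+\eta$ and $P\circ X=\Pi+g\cdot\eta+q$. By the choice of $Y$, the field $\eta$ vanishes on $\partial\Sigma$ for all time. Its data are $\eta_0=X_0-Y$ and $\eta_1=u_0\circ X_0$. Shrinking the neighbourhood makes
$$\delta=\|\eta_0\|_{H^{K+2}}+\|\eta_1\|_{H^{K+2}}$$
as small as we wish. By (9), the first equation in (4) becomes
$$(\nabla X)^T\big(\eta_{tt}-\nu\Delta_X\eta_t-b^2\partial_3^2\eta\big)+(\nabla g)^T\eta+\nabla q=0. \tag{14}$$
Equivalently, $\mathcal P(F^{-1}\eta)+\nabla q=\mathcal N(\eta)$, where
$$\mathcal N(\eta)=\nu F^T(\Delta_X-\Delta_Y)\eta_t-(\nabla\eta)^T\big(\eta_{tt}-\nu\Delta_X\eta_t-b^2\partial_3^2\eta\big).$$

To handle the constraint, put
$$\kappa(\eta)=\operatorname{div}(F^{-1}\eta)+1-\det\nabla X,\qquad\rho(\eta)=R\kappa(\eta).$$
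By Piola's identity, $\kappa$ has mean zero and consists of quadratic and cubic terms in $\nabla\eta$. Moreover,
$$\kappa_t=\operatorname{div}W,\qquad W=(F^{-1}-\operatorname{adj}\nabla X)\eta_t\in H^1_0 .$$
The field $\xi=F^{-1}\eta-\rho(\eta)$ has $\operatorname{div}\xi=\det\nabla X-1$. Thus (4) is equivalent to (10) with
$$f=\mathcal N(\eta)-\mathcal P\rho(\eta).$$
The values $\xi(0)$ and $\xi_t(0)$ are determined by $\eta_0$ and $\eta_1$. They are divergence-free because $\det\nabla X_0=1$ and $\operatorname{div}u_0=0$.

**Nonlinear estimates.** From now on $E_k$ and $D_k$ refer to $\eta$. Assume $|||\eta|||\le1$, and put
$$Z_k=(E_k+D_k)^{1/2},\qquad Q_k=E_2^{1/2}Z_k+Z_2E_k^{1/2}.$$
We have $\sup_{a_3}\|v\|_{H^k(\mathbb T^2)}\lesssim\|v\|_{1,k}$. The product inequality on $\mathbb T^2$ therefore gives
$$\|v\tilde v\|_{j,k}\lesssim\|v\|_{1,2}\|\tilde v\|_{j,k}+\|v\|_{1,k}\|\tilde v\|_{j,2}\qquad(j=0,1,\ k\ge2). \tag{15}$$

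Up to smooth coefficients and further factors of $\nabla\eta$, each term of $\mathcal N$ is one of
$$\nabla\eta\,\eta_{tt},\qquad\nabla\eta\,\nabla^2\eta_t,\qquad\nabla\eta\,\nabla\eta_t,\qquad\nabla\eta\,\partial_3^2\eta,\qquad\nabla\eta_t\,\nabla^2\eta .$$
In the same sense, each term of $W_t$ is $\nabla\eta\,\eta_{tt}$ or $\eta_t\,\nabla\eta_t$. Apply (15) with the first listed factor as $v$, and treat $\kappa$ and $\kappa_t$ likewise. We obtain
$$
\|\mathcal N\|_{0,k}+\|W_t\|_{0,k}+\|\kappa_t\|_{1,k}\lesssim Q_k,\qquad\|\kappa\|_{1,k}+\|\kappa_t\|_{0,k}\lesssim E_2^{1/2}E_k^{1/2}.
$$
By (3), and since $\rho_{tt}=(R\operatorname{div})W_t$, it follows that
$$E_k(\rho)\lesssim E_2E_k,\qquad D_k(\rho)^{1/2}+\|f\|_{0,k}\lesssim Q_k .$$

By (11), $Z_2^2\lesssim D_3$. Since $K\ge6$, this gives $\|Z_2\|_{L^1\cap L^2}\lesssim|||\eta|||$. Also $\|E_2^{1/2}\|_{L^2\cap L^\infty}\lesssim|||\eta|||$. Since $Q_k\le2Z_2E_k^{1/2}+E_2^{1/2}D_k^{1/2}$, we conclude that
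$$[f]+|||\rho|||\lesssim|||\eta|||^2 .$$
All these expressions are finite sums of multilinear terms of degree at least two. So the same estimates bound the differences of $f$ and $\rho$ at two points $\eta,\tilde\eta$ by $C(|||\eta|||+|||\tilde\eta|||)\,|||\eta-\tilde\eta|||$.

**Fixed point.** Consider the set of $\eta$ that vanish on $\partial\Sigma$, have data $(\eta_0,\eta_1)$, and satisfy $|||\eta|||\le C_0\delta$. It is complete. For large $C_0$ it contains a time cutoff of $\eta_0+t\eta_1$.

Given such an $\eta$, solve (10) with the force and data above, and map $\eta$ to $F(\xi+\rho(\eta))$. This map preserves the initial data. By (13), it is a contraction of the set into itself when $C_0$ is large and $\delta$ is small. Its fixed point solves (4), and the pressure term in (13) is $O(\delta^2)$.

**Uniform convergence of the current.** We still need a pointwise bound for $y=\partial_3^2\eta$. Put $\sigma_0=E_3^{1/2}$ and $\sigma=D_4^{1/2}+\|\nabla q\|_{0,3}$. Then
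$$\sigma_0\lesssim\sigma,\qquad\sigma_0\lesssim\delta(1+t)^{-N},\qquad\int_0^\infty(1+t)^{2N}\sigma^2\,dt\lesssim\delta^2 .$$
Since $\|v\|_\infty\lesssim\|v\|_{1,2}$, the quantities $\eta,\nabla\eta,\nabla'\nabla\eta,\eta_t$ are pointwise $O(\sigma_0)$. Similarly $\nabla\eta_t,\nabla'\nabla\eta_t,\nabla'q$ are pointwise $O(\sigma)$.

Let $n=\partial_1X\times\partial_2X$, so that $(AA^T)_{33}=|n|^2$. Apply $\partial_3$ to $n\cdot\partial_3X=1$, and subtract the same identity for $Y$. This gives $n\cdot y=O(\sigma_0)$. The first two components of (14) give
$$\partial_iX\cdot\big(\eta_{tt}-\nu|n|^2y_t-b^2y\big)=O\big(\sigma(1+|y|)\big),\qquad i=1,2 .$$
Set $m_i=\partial_iX\cdot(\nu|n|^2y-\eta_t)$. The vectors $\partial_1X,\partial_2X,n$ form a uniformly nondegenerate basis, so $|y|\lesssim|m|+\sigma_0$. Hence, for almost every $a$,
$$\partial_tm+\frac{b^2}{\nu|n|^2}\,m=O\big(\sigma(1+|m|)\big).$$
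Since $\sigma\in L^1_t$, Gronwall's lemma gives
$$\|m(t)\|_\infty\lesssim e^{-ct}\delta+\int_0^te^{-c(t-s)}\sigma(s)\,ds\lesssim\delta(1+t)^{-N}.$$
Thus $\|\eta(t)\|_{W^{2,\infty}}\lesssim\delta(1+t)^{-N}$.

**Conclusion.** Each $X(t)$ is a diffeomorphism onto $\overline\Omega$. The fields $u=X_t\circ X^{-1}$ and $B=(b\,\partial_3X)\circ X^{-1}$ form a strong solution. The stated decay follows from
$$\varphi_t-\chi=\eta\circ X_0^{-1},\qquad(B-B_\infty)\circ X=b\,\partial_3\eta+B_\infty\circ Y-B_\infty\circ X .$$
Our solution has $\nabla u,\nabla B\in L^1_{\rm loc}L^\infty$. The $L^2$ energy estimate for its difference with any other strong solution therefore gives uniqueness. $\square$

## 6. Proof of Theorem 3

The notation of this section is independent of §§2–5. Constants in Proposition 6 are absolute. The proposition says that a tongue of field lines in equilibrium cannot pass through a very narrow neck.

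**Proposition 6.** *Let $B=(-\psi_z,\psi_x)$ be an equilibrium with $\Delta\psi\in L^\infty$ that satisfies the first two conditions in (2). Put $E=1+\|B\|_{L^2}^2$. If $\psi(0,z)\ge\pi/4$ for some $z$, then $w\ge cE^{-3}$.*

*Proof.* By elliptic regularity, $\psi-x\in W^{2,r}$ for every finite $r$. Each level set of $\psi$ is a compact $C^1$ curve with exactly two boundary points. It contains no loop, since a loop would enclose a critical point. So it is a single arc joining the plates.

The equilibrium equation says $\nabla(P-\frac12|B|^2)=-\Delta\psi\,\nabla\psi$. Hence there is a Lipschitz function $p$ with
$$P=p(\psi)+\tfrac12|B|^2,\qquad\Delta\psi=-p'(\psi)\quad\text{a.e.} \tag{16}$$

*Step 1: the energy controls the oscillation of $P$.* Write $B=|B|(\cos\theta,\sin\theta)$, with $\theta$ continuous and $0<\theta<\pi$ on the bottom plate. Then $\theta$ is periodic.

On the top plate, $\arctan h'<\theta<\pi+\arctan h'$. Modulo $2\pi$ this is transversality. No multiple of $2\pi$ occurs, by the theorem of turning tangents applied to the region bounded by a field line, the plates and a distant vertical segment.

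Since $\operatorname{div}B=0$, we have $\nabla P=B\cdot\nabla B=|B|^2\nabla^\perp\theta$. Consequently, in the weak sense,
$$\operatorname{div}(|B|^2\nabla\theta)=0,\qquad\operatorname{div}(|B|^{-2}\nabla P)=0 .$$
Both $\theta$ and $P$ therefore obey the maximum principle. In particular $|\theta|\le2\pi$.

Let $D_r\subset D_{2r}\subset D_{3r}\subset S$ be concentric discs. Caccioppoli's inequality gives $\int_{D_{2r}}|B|^2|\nabla\theta|^2\lesssim r^{-2}\int_{D_{3r}}|B|^2$. By Cauchy–Schwarz,
$$\int_{D_{2r}}|\nabla P|\lesssim r^{-1}\int_{D_{3r}}|B|^2 .$$
Choose a circle of radius between $r$ and $2r$ on which $\oint|\nabla P|\le r^{-1}\int_{D_{2r}}|\nabla P|$. The maximum principle inside that circle gives
$$\operatorname{osc}_{D_r}P\lesssim r^{-2}\int_{D_{3r}}|B|^2. \tag{17}$$

*Step 2: an interior set that meets all the relevant field lines.* Choose
$$x_0\in(0.1,0.2),\qquad x_+\in(1,2),\qquad x_-\in(-2,-1),\qquad x_1\in(2.5,3)$$
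so that $\int|B|^2dz\lesssim E$ on each of these four verticals. Let $\epsilon=c_1/E$ with $c_1$ small. By Cauchy–Schwarz, $|\psi-x|\le0.1$ on these verticals within distance $\epsilon$ of their ends. Choose $z_1\in(\epsilon/2,\epsilon)$ with $\int_{x_0}^{x_1}|B(x,z_1)|^2dx\lesssim E/\epsilon$.

Put $s_0=0.4$, $Q=\overline S\cap\{x_-\le x\le x_+\}$, and $M=\max_Q\psi>1$. Let $I_\pm=\{x_\pm\}\times[z_1,h(x_\pm)-\epsilon]$. Since $\psi$ has no critical point and equals $x$ on the plates, $M$ is attained on a vertical side of $Q$.

- If it is attained on the left side, take $\Gamma=I_-$. Near the ends of that side $\psi<0$, so $\psi$ takes on $\Gamma$ both a negative value and the value $M$.
- Otherwise take $\Gamma=I_+\cup([x_0,x_1]\times\{z_1\})$. Here $\psi(x_0,z_1)<s_0$. Also, either $M$ is attained on $I_+$, or $M\le2.1<\psi(x_1,z_1)$.

In both cases $\Gamma$ is connected, has bounded length, and satisfies
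$$\psi(\Gamma)\supset[s_0,M],\qquad\operatorname{dist}(\Gamma,\partial S)\gtrsim\epsilon,\qquad\int_\Gamma|B|^2\lesssim E^2 .$$
The distance bound uses $|h'|\le1$. Cover $\Gamma$ by a chain of discs of radius comparable to $\epsilon$, whose triples lie in $S$ and have bounded overlap. Summing (17) gives $\operatorname{osc}_\Gamma P\lesssim E/\epsilon^2\lesssim E^3$.

Put $W(s)=\max_\Gamma P-p(s)$. By (16), $0\le W(\psi)\le CE^3+\frac12|B|^2$ on $\Gamma$. Therefore
$$
M\le s_0+\int_\Gamma|B|\lesssim E,\qquad\int_{s_0}^M\sqrt{2W}\,ds\le\int_\Gamma\sqrt{2W(\psi)}\,|B|\lesssim E^{5/2}. \tag{18}
$$

*Step 3: a barrier.* Let $\Lambda=C_1E^3$, and solve
$$k'=-g,\qquad g=\sqrt{2W+2k},\qquad k(s_0)=2\Lambda .$$
As long as $k\ge\Lambda$ and $s\le M$, (18) gives $\int_{s_0}^sg\le C(1+\sqrt{C_1})E^{5/2}$. This is less than $\Lambda$ when $C_1$ is large. So the solution exists on $[s_0,M]$, the function $g$ is Lipschitz, and
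$$g\ge\sqrt{2\Lambda},\qquad\int_{s_0}^Mg\le\Lambda,\qquad-p'=gg'+g .$$

On $O=\operatorname{int}Q\cap\{\psi>s_0\}$, define $v=\int_{s_0}^\psi ds/g$. By (16),
$$\Delta v=1+g'(\psi)(1-|\nabla v|^2).$$
The function $d=\sqrt{x^2+(z+1)^2}-1$ satisfies $d\ge0$, $|\nabla d|=1$ and $\Delta d\le1$ in $S$. Hence
$$\Delta(v-d)+g'(\psi)(\nabla v+\nabla d)\cdot\nabla(v-d)\ge0\quad\text{a.e. in }O .$$

At a point of $\partial O$, either $\psi=s_0$ or $|x|\ge s_0$. In the first case $v=0\le d$. In the second case $d>0.07$, while $v\le M/\sqrt{2\Lambda}<0.07$ for large $C_1$. The maximum principle for $W^{2,2}$ subsolutions with bounded drift [GT, Theorem 9.1] gives $v\le d$ in $O$.

At the point $(0,z)$ of the hypothesis we have $d=z\le w$. By Cauchy–Schwarz,
$$w\ge\int_{s_0}^{\pi/4}\frac{ds}g\ge\frac{(\pi/4-s_0)^2}{\Lambda}\gtrsim E^{-3}.\qquad\square$$

**Proof of (a).** The set $\{\pi/4\le\psi\le3\pi/4\}$ is a union of field lines that start in the chamber $0<x<\pi$. By (2), its area exceeds that of the chamber. So it meets $x=0$ or $x=\pi$. The symmetry $\psi\mapsto\pi-\psi(\pi-x,z)$ reduces the second case to the first. Proposition 6 gives $w\ge cE^{-3}\ge c\,c_0^{-3}w$, which is false for small $c_0$.

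**Proof of (b).** Suppose that such a solution exists. Then $\psi(t)=\psi_0\circ\varphi_t^{-1}$, so the boundary values and the area in (2) are conserved. Since $\Delta\psi$ is uniformly bounded, $\psi(t)-x$ is bounded in every $W^{2,r}$ with $r<\infty$. Choose $t_n\to\infty$ such that $\psi(t_n)\to\psi_\infty$ in $C^1$. Then $\Delta\psi_\infty\in L^\infty$.

The energy identity gives $\|B_\infty\|^2\le\|u_0\|^2+\|B_0\|^2$ and $\int_0^\infty\|u\|_{H^1}^2dt<\infty$. From $\psi_t=-u\cdot\nabla\psi$ and interpolation, $B(t_n+t)\to B_\infty$ uniformly for $0\le t\le1$. Test the momentum equation on $[t_n,t_n+1]$ against a compactly supported divergence-free field times a bump function in time. All terms containing $u$ tend to zero, so $B_\infty$ is an equilibrium.

The boundary values pass to the limit. So does the area condition, because the area of the preimage of a closed interval is upper semicontinuous under uniform convergence.

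It remains to show that $B_\infty\ne0$. On the boundary this follows from $\psi_\infty=x$. Suppose that $B_\infty$ vanishes at an interior point. The field line of $B(t_n)$ through that point reaches the top plate within the conserved time $\max\tau$. A subsequence of these curves converges to an integral curve of $B_\infty$ that joins the zero to the top plate. But $B_\infty$ is locally log-Lipschitz, since its curl is bounded and its divergence vanishes. This contradicts Osgood's uniqueness theorem.

Thus $B_\infty$ satisfies (2) and the energy bound, which contradicts (a).

**Proof of (c).** Let $m$ be a smooth increasing diffeomorphism of $\mathbb R$ with
$$m(s+2\pi)=m(s)+2\pi,\qquad m(\pi/4)=-\pi/4,\qquad m(3\pi/4)=5\pi/4 .$$
Let $\phi:[0,1]\to[0,1]$ be smooth, zero at the endpoints, and equal to one on $[0.1,0.9]$. Define $\Psi(x,\zeta)=s$ by solving $x=(1-\phi(\zeta))s+\phi(\zeta)m(s)$. Put $\psi_0(x,z)=\Psi(x,z/h(x))$.

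Then $\psi_0=x$ on $\partial S$. It has no critical point, because $\Psi_x>0$. For small $w$, the area in (2) is at least
$$0.8\int_{-\pi/4}^{5\pi/4}|\sin x|\,dx=0.8\,(4-\sqrt2)>2.06>2+\pi w\ge\int_0^\pi h\,dx .$$
Finally, $|\nabla\psi_0|\lesssim1/h$. Hence
$$\|B_0\|_{L^2}^2\lesssim\int_0^{2\pi}\frac{dx}h\lesssim\log\frac1w=o(w^{-1/3}).\qquad\square$$

The uniform field $\psi=x$ in the same domain is a curl-free braid with the same normal flux and footpoint map, and Theorem 1 applies to it. So both behaviours occur in one domain, for braids that differ only in the volumes of their flux tubes.
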